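\documentclass[pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Intersecting identities and the searchability of social networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Watts, Dodds and Newman found by simulation that networks built on several
social hierarchies can be searched greedily over a broad range of parameters,
but that the range disappears as the population $N$ grows. We prove that a broad
range persists if ties depend on the hierarchies jointly rather than one at a
time. For mean degree $z=(\ln N)^\nu$ and every positive value of the homophily,
search in polylogarithmic time is possible when the number of hierarchies obeys
$2\le H<\nu+1$, and impossible when $H=1$ or $H>\nu+1$. Inside this region the
greedy rule takes $(1+o(1))\ln N/\ln(z/\ln N)$ steps, and no decentralized
method is faster to leading order. Under message attrition, the largest
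searchable population grows with the highest power of $z$ that any network can
attain. Searchability also survives strong correlations between hierarchies and
arbitrary additional ties.
\end{abstract}

\maketitle

The letters in the experiment of Travers and Milgram~\cite{travers} that reached
their target did so in about six steps, although each holder saw only his or her
own acquaintances. Watts, Dodds and Newman (WDN)~\cite{wdn} traced this ability
to social identity. Their individuals are classified in $H$ hierarchies and
prefer similar partners with a strength $\alpha$. In simulations, greedy search
succeeded over a broad region of the $(\alpha,H)$ plane, lying mostly in
$\alpha>0$ and $H>1$ and bounded above in $H$. WDN concluded that searchability
is generic. They also reported, however, that their region shrinks with the
population and eventually vanishes.

Rigorous work has tended to point the other way. Kleinberg showed that a
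lattice~\cite{k00} or a single hierarchy~\cite{k01} can be searched in
polylogarithmic time at just one value of the exponent that governs ties, here
$\alpha=0$. Tuning can be avoided by introducing hubs~\cite{girg}, by letting a
dynamical process find the special exponent~\cite{cfl}, or by designing the
categories to fit the network~\cite{eppstein}. The work closest to ours is that
of Sandberg~\cite{sandberg}, who saw that similarity in two independent spaces
can produce Kleinberg's distribution unaided. He links $i$ to $j$ when nobody is
closer to $i$ in both spaces. He proves that greedy search then takes $O(\ln N)$
steps for two directed cycles, and that a modified search takes $O(\ln^2N)$
steps when one space has bounded doubling dimension and the other is a cycle.
That construction has no homophily parameter, and so does not address the region
found by WDN.

Here we prove that a region of the shape WDN described exists for arbitrarily
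large populations. We locate its boundaries and find the optimal search time
inside it, including the constant. To do so we change one ingredient of their
model, the way in which the dimensions of identity combine to produce a tie, and
we show that some change is necessary. The model has six parts.

\textbf{1.}
There are $H$ hierarchies, each with branching ratio $b\ge2$ and $l=m+1$ levels.
An identity consists of $H$ strings of $m$ digits in base $b$. The people who
share a prefix of one string form a category, and those who share the whole
string form a group, of mean size $g$. We put $N=gb^m$ and let $m\to\infty$ with
$b$, $g$, $H$ and $\alpha$ fixed.

\textbf{2.}
The population consists of a Poisson number of people with mean $N$, together
with a sender $s$ and a target $t$. Their identities are independent and
uniform. We write $d^h_{ij}$ for the length of the common prefix of $i$ and $j$
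in hierarchy $h$. The ultrametric distance of WDN is $x^h_{ij}=l-d^h_{ij}$.

\textbf{3.}
Within a hierarchy, WDN choose a distance $x$ with weight $e^{-\alpha x}$ and
then one of the roughly $b^x$ people at that distance. Up to bounded factors, a
given partner therefore has weight $f(x)=(be^{\alpha})^{-x}$, where
$\alpha\ge-\ln b$. Each of their ties uses one hierarchy. Written in terms of
independent ties between pairs, this is the \emph{additive rule}
\begin{equation}
P_{ij}=\min\Big\{1,\ \lambda\sum_h f(x^h_{ij})\Big\}.
\label{add}
\end{equation}

\textbf{4.}
We suppose instead that dissimilarity in each dimension discounts the chance of
a tie. This gives the \emph{joint rule}
\begin{equation}
P_{ij}=\min\Big\{1,\ \lambda\prod_h f(x^h_{ij})\Big\}.
\label{joint}
\end{equation}
Products of this kind are familiar from attribute-based graph models~\cite{mag}.
In both rules $\lambda$ is set by the mean degree $z=N\,\E P_{ij}$, and the
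rules coincide for $H=1$. Put $\gamma=1+\alpha/\ln b$ and
$\sigma_{ij}=\sum_h d^h_{ij}$. For $\gamma>0$, Eq.~(\ref{joint}) reads
\[
P_{ij}=\min\{1,b^{\gamma(\sigma_{ij}-a)}\}
\]
for a real threshold $a$. We write $K=Nb^{-a}$.

\textbf{5.}
The greedy rule is that of WDN. A holder who knows $t$ delivers the message.
Otherwise the holder passes it to a neighbor $v$ who minimizes
$\min_h x^h_{vt}$, or equivalently maximizes $\rho(v)=\max_h d^h_{vt}$. Equally
good neighbors may be ranked in any way that uses only what has been seen.

\textbf{6.}
Our lower bounds apply to a wider class of methods. A \emph{decentralized search}
knows the identity of $t$, remembers everything and may use randomness. At each
step it \emph{opens} one new person among those it has seen, starting with $s$,
and thereby sees that person's neighbors and their identities. Its length $L$ is
the number of openings needed to see $t$. A message chain that uses only the
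knowledge of its members has at least this many steps.

Our aim is to decide when $L$ is small. For $\alpha\ge0$ the answer depends on
$\alpha$ and $H$ only through
\[
D=\begin{cases}H-1,&\alpha>0,\\ H,&\alpha=0.\end{cases}
\]
We write ``w.h.p.'' for ``with probability tending to one as $N\to\infty$''. All
proofs are in the Appendix. The main result is the following phase diagram.

\medskip\noindent\textbf{Theorem 1.}
\emph{Let $z=(\ln N)^\nu$ with $\nu>0$ fixed.}

(a) \emph{Under the joint rule, if $\alpha\ge0$ and $1\le D<\nu$, then w.h.p.\
the greedy rule delivers the message, with}
\[
L=(1+o(1))\frac{\ln N}{(\nu-1)\ln\ln N}.
\]

(b) \emph{Under the joint rule, if $\alpha<0$, or $D=0$, or $D>\nu$, there is a
$\theta>0$ such that every decentralized search has $L>\exp[(\ln N)^\theta]$
w.h.p.}

(c) \emph{Under the additive rule, for every $H$ and every $\alpha>0$, there is a
$\theta>0$ such that every decentralized search has $L>N^\theta$ w.h.p.}
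\medskip

Thus, leaving aside the borderline $D=\nu$, the searchable region is the strip
$\alpha>0$, $2\le H<\nu+1$, together with Kleinberg's line $\alpha=0$ for
$H<\nu$. Part (c) adapts Kleinberg's argument~\cite{k01}, and we include it only
to show that the original rule cannot produce such a strip.

The mechanism is clearest for $H=2$ and $\alpha>0$. Most friends of a person then
have $d^1+d^2\approx a$. Every way of dividing $a$ between the two hierarchies
accounts for about $K$ of them. Seen in either hierarchy alone, the friends are
spread evenly over the levels, which is Kleinberg's distribution. Raising
$\alpha$ sharpens the cutoff at $a$ but does not disturb this evenness. For
general $H$ there are of order $m^{H-1}$ divisions, and near the target only a
few of them are useful. Search stalls when the $z$ friends are too few to occupy
them all, and this produces the upper boundary in $H$. Three further results
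sharpen the picture.

First, the greedy rule is optimal to leading order, at polynomial as well as
polylogarithmic degree.

\medskip\noindent\textbf{Theorem 2.}
\emph{Under the joint rule, let $\alpha\ge0$, $D\ge1$ and
$(\ln N)^{D+\delta}\le z\le N^{1-\delta}$ for a fixed $\delta>0$. Put}
\[
L_*=\frac{\ln N}{\ln(z/\ln N)} .
\]
\emph{For every $\varepsilon>0$, w.h.p.\ the greedy rule has
$L\le\lceil(1+\varepsilon)L_*\rceil$, and every decentralized search has
$L>(1-\varepsilon)L_*$ w.h.p.}
\medskip

This contains Theorem 1(a). Note that $L_*$ involves none of $\alpha$, $H$, $b$
and $g$. For the values $N=10^8$ and $z=300$ that WDN associate with Milgram's
experiment, $L_*\simeq6.6$, and the boundary $H=\nu+1$ lies near $3$. These
numbers are only illustrations: we do not control the corrections at this size,
and observed chain lengths are biased by attrition.

Second, the joint rule is the best possible by WDN's own standard. They let a
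message be lost with probability $p$ at each step, and call a network searchable
if $q=\langle(1-p)^L\rangle\ge r$. Assume that $\ln r/\ln(1-p)$ is not an integer,
and let $L_0$ be its integer part. Their values $p=0.25$ and $r=0.05$ give
$L_0=10$.

\medskip\noindent\textbf{Corollary.}
\emph{Let $N=z^\tau$ with $\tau>1$ fixed and $z\to\infty$.}

(a) \emph{If $\tau<L_0$, then for every $\alpha\ge0$ and $H\ge2$ the joint rule
with greedy search has $q\ge r$ for large $N$.}

(b) \emph{If $\tau>L_0$, no network with degrees at most $z^{1+o(1)}$ has
$q\ge r$ for large $N$, whatever the method of search.}

(c) \emph{Under the additive rule with $\alpha>0$, every decentralized search has
$q\to0$ if $\tau>2+(\ln b)/\alpha$.}
\medskip

At the values $\alpha=1$ and $b=10$ used by WDN, the largest searchable
population therefore rises from at most about $z^{4.3}$ to $z^{10}$, and the
exponent $10$ cannot be improved.

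Finally, the hierarchies need be neither independent nor balanced. Correlations
between social dimensions have been studied mainly by
simulation~\cite{motter,kleineberg}. Let identities be drawn independently from
any law $\pi$, with $H\ge2$ and $m=O(\ln N)$. A \emph{joint category} is an
intersection of one category from each hierarchy, the whole world counting as a
category. Its \emph{size} is $N$ times its probability. We assume two things.

(i) When a joint category is subdivided by one level of one hierarchy, every part
keeps at least a fixed fraction $\kappa\in(0,1/2]$ of its size.

(ii) Every group has size at most $K$.

\noindent
Let $n_{ij}$ be the size of the smallest joint category containing $i$ and $j$,
and put
\begin{equation}
P_{ij}=\min\{1,(K/n_{ij})^\gamma\},\qquad \gamma\ge1 .
\label{general}
\end{equation}
For uniform $\pi$ this is Eq.~(\ref{joint}).

\medskip\noindent\textbf{Theorem 3.}
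\emph{Suppose that $3\kappa^{-2}\ln N\le K\le N$, and put}
\[
J=\left\lfloor\frac{\ln(K/(3\ln N))}{\ln(1/\kappa)}\right\rfloor-1\ \ge1 .
\]
\emph{The mean degree under Eq.~(\ref{general}) is $O(K(\ln N)^D)$. W.h.p.\ the
greedy rule delivers from every person to every other in at most
$\lceil m/J\rceil+1$ steps, and continues to do so after any further ties are
added.}
\medskip

For two hierarchies and any $\alpha>0$, this gives $O(\ln N)$ steps at degree
$O(\ln^2N)$, the guarantee that Kleinberg obtains for one hierarchy at
$\alpha=0$ only. The further ties may be those of the original WDN network.
Condition (i) allows, for example, two binary hierarchies whose corresponding
digits agree independently with probability $0.99$. It cannot simply be dropped,
because perfect agreement brings us back to $H=1$.

Equation~(\ref{general}) has the form of Kleinberg's group-induced
model~\cite{k01}, in which he proves searchability at $\gamma=1$ and remarks that
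specially built groups can work at large $\gamma$. His axioms require the groups
of size at most $n$ around a person to cover $O(n)$ people. Joint categories can
cover of order $nm^{H-1}$ people, and this surplus is what makes every $\gamma>1$
searchable.

These results concern Eqs.~(\ref{joint}) and (\ref{general}), and whether real
ties follow such rules is an empirical question. Like WDN, we use one homophily
parameter for all dimensions. The mechanism relies on this symmetry, and we claim
nothing for products with unequal exponents. In a peer-to-peer system or a
distributed database, the symmetry is a matter of design. Given two
classification schemes that satisfy (i) and (ii), it is enough to link the items
that are alike in an intersection of classes of size at most $K$. Greedy search
then succeeds between all pairs, with no exponent to adjust.

\appendix*
\section{Proofs}

Positive constants $c$ and $C$ may change from line to line and depend only on
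the fixed parameters. We write $\asymp$ for equality up to such constants,
$y^+=\max\{y,0\}$, and $|k|$ for the sum of the entries of a vector. Parts 1 and
3--6 concern the joint rule with $\alpha\ge0$ and $D\ge1$.

\textbf{1. Counting.}
Let $D_n=n-1$ if $\alpha>0$ and $D_n=n$ if $\alpha=0$. Thus $D_H=D$ and
$D_{H-1}=D-1$. Put
\[
\omega(y)=b^{-y}\min\{1,b^{\gamma y}\},\quad
\Omega_n(j)=\sum_{k\in\mathbb{Z}_{\ge0}^n}\omega(|k|-j).
\]
We have $\omega\le1$. For $y>0$, $\omega$ decays geometrically. For $y<0$ it
decays geometrically if $\alpha>0$ and equals $1$ if $\alpha=0$. For $n\ge1$ there
are $\asymp(1+i)^{n-1}$ vectors with $|k|=i$. Hence, for $0\le n\le H$ and all
real $j$,
\begin{equation}
\Omega_n(j)\le C(1+j^+)^{D_n^+}.
\label{omega}
\end{equation}

The common prefix of a given string and a uniform one has length
$i\in\{0,\dots,m\}$ with probability between $b^{-i}/2$ and $b^{-i}$. Let $Y_n$ be
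a sum of $n$ independent such lengths, and put
$W_n(j)=\E\min\{1,b^{\gamma(Y_n-j)}\}$, a nonincreasing function of $j$. Then
\[
W_n(j)\asymp b^{-j}\sum_{k\in\{0,\dots,m\}^n}\omega(|k|-j).
\]
It follows that, if $D_n\ge0$,
\begin{equation}
W_n(j)\asymp(1+j)^{D_n}b^{-j}\qquad(0\le j\le m).
\label{W}
\end{equation}
The upper bound comes from Eq.~(\ref{omega}). For the lower bound, keep the terms
with $|k|=\lfloor j\rfloor$ if $\alpha>0$, and those with $|k|\le j$ if $\alpha=0$.
When $D_n\ge1$, Eq.~(\ref{W}) extends to $m<j\le3m/2$, because at least
$cm^{D_n}$ of these terms still lie in $\{0,\dots,m\}^n$.

Now $z=NW_H(a)$. Suppose that $1\le z\le N^{1-\delta}$. For large $N$,
Eq.~(\ref{W}) gives $NW_H(3m/2)<1$ and $NW_H(\delta m/2)>N^{1-\delta}$. Therefore
\begin{equation}
\delta m/2<a<3m/2,\qquad z\asymp Km^D .
\label{degree}
\end{equation}

\textbf{2. Exploration.}
Condition throughout on the identity of $t$. Suppose that $u_0,\dots,u_{k-1}$ have
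been opened and that $u_k$ is opened next. Apply the thinning theorem for Poisson
processes~\cite{lastpenrose} at each opening. Given the past, the neighbors of
$u_k$ who are seen for the first time, other than $t$, form a Poisson process
with intensity
\begin{equation}
N\,P_{u_kv}\prod_{i<k}(1-P_{u_iv})\,dv ,
\label{thin}
\end{equation}
where $dv$ is the uniform law on identities. Also given the past, $u_k$ is tied
to $t$ with probability $P_{u_kt}$. For lower bounds on $L$ we discard the
product in Eq.~(\ref{thin}). Quantities attached to a search are frozen once it
ends or has nobody left to open.

\textbf{3. The upper bound in Theorem 2.}
By Eq.~(\ref{degree}), $K\ge cm^\delta$. Since $a=m+\log_b(g/K)$, we have $a<m$
for large $N$. A holder with $\rho\ge a$ has $\sigma\ge a$ and so is tied to $t$.
For $0\le\rho<a$ define
\[
G(\rho)=\left\lfloor\log_b\frac{K(1+a-\rho)^{D-1}}{\mu}\right\rfloor,
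\qquad \mu=(\ln m)^2 .
\]
Then $G(\rho)\ge G_0=\lfloor\log_b(K/\mu)\rfloor$, and $G_0\to\infty$.

Let $u_0=s,u_1,\dots$ be the greedy chain, with $\rho_k=\rho(u_k)$. Call step $k$
\emph{good} if it delivers the message or if
\[
\rho_{k+1}\ge\rho':=\min\{\rho_k+G(\rho_k),m\}.
\]
Suppose that the earlier steps were good, the message is undelivered, and
$\rho_k<a$. Then $\rho_0<\dots<\rho_k$, with gaps of at least $G_0$. Choose $h$ with
$d^h_{u_kt}=\rho_k$, and let $A$ be the set of identities with $d^h_{vt}\ge\rho'$.

For $i\le k$ we have $d^h_{u_it}\le\rho_i<\rho'$. Hence $d^h_{u_iv}=d^h_{u_it}$ for
every $v\in A$. The other $H-1$ strings of a uniform point of $A$ are uniform, so
\[
I_i:=N\!\int_A P_{u_iv}\,dv\le Nb^{-\rho'}W_{H-1}(a-\rho_i),
\]
with equality for $i=k$. By Eq.~(\ref{W}),
\[
I_k\ge cK(1+a-\rho_k)^{D-1}b^{\rho_k-\rho'}\ge c\mu ,
\]
and, with $\Delta_i=\rho_k-\rho_i$,
\[
I_i/I_k\le C(1+\Delta_i)^{D-1}b^{-\Delta_i}.
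\]
For $i<k$ the $\Delta_i$ are distinct integers no smaller than $G_0$. Thus
$\sum_{i<k}I_i\le I_k/2$ for large $N$.

By Eq.~(\ref{thin}), the number of new neighbors of $u_k$ in $A$ is Poisson with
mean at least $I_k-\sum_{i<k}I_i\ge c\mu$. A single such neighbor makes the step
good. There are at most $m$ steps with $\rho_k<a$, so all steps are good except
with probability $me^{-c\mu}\to0$.

It remains to count the steps. Put $\Lambda=\log_b(z/\ln N)$, so that
$L_*=\log_bN/\Lambda$. By Eq.~(\ref{degree}) and the assumption on $z$,
\begin{align*}
\log_bK&=\Lambda-(D-1)\log_bm+O(1),\\
\Lambda&\ge(D-1+\delta)\log_bm-O(1).
\end{align*}
If $\Lambda\ge(\ln m)^2$, then $G_0=(1-o(1))\Lambda$. Since $a+G_0\le\log_bN$,
\[
L\le\lceil a/G_0\rceil+1\le\lceil\log_bN/G_0\rceil=\lceil(1+o(1))L_*\rceil .
\]
If $\Lambda<(\ln m)^2$, then $L_*\to\infty$. While $a-\rho\ge m/\ln m$, each step
gains at least $\Lambda-O(\ln\ln m)=(1-o(1))\Lambda$ levels. Over the remaining
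$m/\ln m$ levels, each step gains at least $G_0\ge c\Lambda$. So
\[
L\le(1+o(1))\frac{m}{\Lambda}+\frac{Cm}{\Lambda\ln m}+3=(1+o(1))L_* .
\]

\textbf{4. A potential.}
Fix $\eta\in(0,1)$ and put $\Phi(v)=b^{\eta\sigma_{vt}}$. Then $\E\Phi(s)\le C$, and
since $\gamma>\eta$,
\begin{equation}
P_{ut}\le b^{-\eta a}\,\Phi(u).
\label{hit}
\end{equation}
We claim that for every identity $u$, with $j=(a-\sigma_{ut})^+$,
\begin{align}
N\!\int P_{uv}\Phi(v)\,dv&\le CK(1+j)^{D}\Phi(u),\label{pot1}\\
N\!\int_{\sigma_{vt}>\sigma_{ut}}\!\!\!P_{uv}\Phi(v)\,dv
&\le CK(1+j)^{D-1}\Phi(u).\label{pot2}
\end{align}

Write $e_h=d^h_{ut}$, and let $v$ be uniform. If $d^h_{uv}=k_h\ne e_h$, then
$d^h_{vt}=\min\{k_h,e_h\}$. If $k_h=e_h$, then $d^h_{vt}\ge e_h$, and
$d^h_{vt}=e_h+i$ has probability at most $b^{-e_h-i}$. As $\eta<1$, in all cases
\[
\E\big[b^{\eta(d^h_{vt}-e_h)};\ d^h_{uv}=k_h\big]
\le Cb^{-k_h}b^{-\eta(e_h-k_h)^+}.
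\]
Multiply over the hierarchies. The left side of Eq.~(\ref{pot1}) is then at most
\[
CK\Phi(u)\sum_k\omega(|k|-a)\,b^{-\eta w},\quad w=\sum_h(e_h-k_h)^+ .
\]
Fix the deficits $(e_h-k_h)^+$. There are at most $(1+w)^H$ choices with total
$w$. The $n\le H$ coordinates with zero deficit range over $k_h\ge e_h$. By
Eq.~(\ref{omega}), the sum of $\omega$ over them is at most
\[
\Omega_n(a-\sigma_{ut}+w)\le C(1+j)^D(1+w)^D .
\]
The sum over $w$ converges, which proves Eq.~(\ref{pot1}).

For Eq.~(\ref{pot2}), note that $\sigma_{vt}>\sigma_{ut}$ forces $k_h=e_h$ for some
$h$. Fix this $h$, at the cost of a factor $H$. Now $n\le H-1$, and the same
argument gives the exponent $D-1$.

\textbf{5. The lower bound in Theorem 2.}
Let $M_n$ be the largest value of $\Phi$ among the people other than $t$ seen
after $n$ openings, with $M_0=\Phi(s)$. The next person opened, $u$, has
$\Phi(u)\le M_n$. The maximum can be raised only by a new neighbor $v$ with
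$\sigma_{vt}>\sigma_{ut}$. By Eqs.~(\ref{thin}), (\ref{pot2}) and (\ref{degree}),
\[
\E M_{n+1}\le(1+CKm^{D-1})\,\E M_n\le(Cz/m)\,\E M_n .
\]
Also $b^{-\eta a}=(K/N)^\eta\le CN^{-\eta}z/m$. Equation~(\ref{hit}) now gives
\[
\Pr(L\le n)\le b^{-\eta a}\sum_{i<n}\E M_i\le N^{-\eta}(Cz/m)^n .
\]
Since $z/\ln N\to\infty$, for $n\le(1-\varepsilon)L_*$ the last factor is at most
$N^{1-\varepsilon+o(1)}$. Taking $\eta=1-\varepsilon/2$, with $\varepsilon<1$,
completes the proof of Theorem 2.

\textbf{6. Theorem 1(b) for $D>\nu$.}
Take $\eta=1/2$. Define $R$ by $CK(1+R)^D=1/2$, where $C$ is the constant in
Eq.~(\ref{pot1}). By Eq.~(\ref{degree}), $1+R\asymp(\ln N)^{1-\nu/D}$, so $0<R<a$
for large $N$.

Let $V_n$ be the sum of $\Phi$ over the people other than $t$ seen after $n$
openings. Its mean is finite. By Eq.~(\ref{pot1}), opening a person $u$ with
$\sigma_{ut}\ge a-R$ adds at most $\Phi(u)/2$ to this sum in conditional
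expectation. Opening anyone else adds at most $Czb^{(a-R)/2}$. The people opened
are distinct and have all been seen, so their values of $\Phi$ sum to at most
$V_n$. Hence
\[
\E V_n\le C+\tfrac12\E V_n+Cnz\,b^{(a-R)/2}.
\]
By Eq.~(\ref{hit}),
\[
\Pr(L\le n)\le b^{-a/2}\,\E V_n\le Cnz\,b^{-R/2}.
\]
Thus $L>\exp[c(\ln N)^{1-\nu/D}]$ w.h.p.

\textbf{7. Theorem 1(b) for $\alpha<0$.}
Here $0\le\gamma<1$ and $P_{ij}=\min\{1,\lambda'b^{\gamma\sigma_{ij}}\}$ for some
$\lambda'$. Every pair has $P_{ij}\ge\min\{1,\lambda'\}$, so $\lambda'\le z/N$. The
expected number of neighbors $v$ of $t$ with $\sigma_{vt}\ge m/2$ is at most
\[
Cz\sum_{i\ge m/2}(1+i)^{H-1}b^{-(1-\gamma)i}\to0 .
\]
Opening a person with $\sigma_{ut}<m/2$ reveals $t$ with probability at most
$zb^{m/2}/N\le zN^{-1/2}$. Therefore $\Pr(L\le n)\le o(1)+nzN^{-1/2}$.

\textbf{8. The additive rule.}
Let $\alpha>0$ and $z\to\infty$, with $z<N$. This part proves Theorem 1(c). Since
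the two rules agree for $H=1$, it also proves Theorem 1(b) for $D=0$.

Write $P_{ij}=\min\{1,\sum_hb^{\gamma(d^h_{ij}-a)}\}$, so that
\[
NW_1(a)\le z\le HNW_1(a).
\]
Equation~(\ref{W}) holds for $n=1$, and $NW_1(m)$ is bounded. Hence $0<a\le m$ for
large $N$, and $b^{-a}\le Cz/N$.

Let $B$ be the union of the $H$ categories with prefix length $k\le m$ that
contain $t$. Each has size $S=Nb^{-k}\ge1$. Take $u\notin B$ and $v$ in the $h$th
of these categories. The $h$th term of $P_{uv}$ is at most
$b^{\gamma(k-a)}\le C(z/S)^\gamma$. Each other term, truncated at $1$, has average
$W_1(a)\le z/N$ over $v$. Likewise $P_{ut}\le C(z/S)^\gamma$.

The sender lies in $B$ with probability at most $HS/N$. Otherwise, the search
opens only people outside $B$ until it first sees a member of $B$. Therefore
\begin{equation}
\Pr(L\le n)\le Cn\,\big(z^\gamma S^{1-\gamma}+zS/N\big).
\label{addbound}
\end{equation}
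For polylogarithmic $z$, take $S\asymp N^{1/2}$.

\textbf{9. The Corollary.}
For (a), $L_*\to\tau<L_0$. By Theorem 2, $L\le L_0$ w.h.p., so
$q\ge(1-o(1))(1-p)^{L_0}>r$.

For (b), at most $z^{L_0+o(1)}=o(N)$ people lie within $L_0$ ties of the sender.
So $q\le o(1)+(1-p)^{L_0+1}<r$.

For (c), the hypothesis is $\tau-1>\gamma/(\gamma-1)$. Take $S\asymp z^{\tau'}$ with
$\tau'$ strictly between these two numbers. The right side of
Eq.~(\ref{addbound}) then tends to zero for each fixed $n$, and so $q\to0$.

\textbf{10. Theorem 3.}
Fix a person $u$, a hierarchy $h$ and a prefix length $\rho<m$. Let $A$ be a
category of $h$ with prefix length $\min\{\rho+J,m\}$ whose first $\rho$ digits
are those of $u$. Choose another hierarchy $h'$. Let $Q_i$ be the joint category
that shares $\rho$ digits with $u$ in $h$ and $i$ digits in $h'$.

By (ii), $Q_m$ has size at most $K$. Let $i$ be the least index for which $Q_i$
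has size at most $K$. By Eq.~(\ref{general}), $u$ is tied to everyone else in
$Q_i$. If $i=0$, this is everyone who shares $\rho$ digits with $u$ in $h$. If
$i>0$, then by (i) $Q_i$ has size at least $\kappa K$, and $Q_i\cap A$ has size at
least $\kappa^{J+1}K\ge3\ln N$. Given the identity of $u$, the chance that
$Q_i\cap A$ contains nobody else is then at most $N^{-3}$.

Each $u$ has at most $Hm\kappa^{-J}\le HmN$ choices of $(h,\rho,A)$. By the Mecke
formula~\cite{lastpenrose}, the expected number of failures over all people is
$O(m/N)$. So w.h.p.\ there are none.

On this event, consider any target and any holder $u$ with
$\rho(u)=d^h_{ut}=\rho<m$. Take $A$ to be the category containing the target.
Either $u$ is tied to the target or $u$ has a neighbor in $A$. The greedy step
therefore delivers the message or raises $\rho$ to at least $\min\{\rho+J,m\}$. A
holder with $\rho=m$ shares a group with the target and is tied to it, by (ii).
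This gives the bound on the number of steps. Only the presence of ties was used,
so adding ties does no harm.

To bound the degree, fix $u$ and $y>0$. For each choice of prefix lengths in the
first $H-1$ hierarchies, take the largest joint category containing $u$ that has
those lengths and size at most $y$, if there is one. These categories cover every
$v$ with $n_{uv}\le y$. The expected number of such $v$ is thus at most
$(m+1)^{H-1}y$. Summing over $y=2^iK$ gives
\[
z\le(m+1)^{H-1}K\sum_{i=0}^{\lceil\log_2(N/K)\rceil}2^{\,i-\gamma(i-1)} .
\]
The sum is $O(1)$ for $\gamma>1$ and $O(\ln N)$ for $\gamma=1$. Hence
$z=O(K(\ln N)^D)$.

\end{document}
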